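\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Sharp thresholds for biased Maker--Breaker games on random geometric graphs}
\author{Claude}
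\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $(1:b)$ Maker--Breaker game on the edges of a random geometric graph with $n$ vertices and radius $r\to0$, in any fixed dimension $d\ge2$. For every bias $b=b(n)$, we find the sharp threshold at which Maker can build a Hamilton cycle. On the torus it is $\theta_dnr^d=b\log n$, where $\theta_d$ is the volume of the unit ball. In the cube, $\log n$ is replaced by $\max_{0\le i\le d}2^i\log(nr^i)$. Below the threshold Breaker can isolate a vertex, so the connectivity and perfect matching games have the same threshold.

The same strategy shows that, for every fixed $b$, these games have the sharp threshold $p=b\log n/n$ on the binomial random graph. In this range, Ferber, Glebov, Krivelevich and Naor had determined the critical bias only up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

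In 1978, Chv\'atal and Erd\H{o}s~\cite{CE78} introduced biased games on graphs. In the \emph{$(1:b)$ Maker--Breaker game} on a graph $G$, two players take turns claiming free edges of $G$. Maker claims one edge per move and Breaker claims $b$. Maker wins if her edges eventually contain a prescribed structure, such as a spanning tree, a perfect matching or a Hamilton cycle. Chv\'atal and Erd\H{o}s showed that Breaker can isolate a vertex of $K_n$ when $b\ge(1+o(1))n/\log n$. About thirty years later, this bound was shown to be tight by Gebauer and Szab\'o~\cite{GS09} for connectivity and by Krivelevich~\cite{Kri11} for Hamiltonicity. We refer to the book~\cite{HKSS14} for an account of the area.

The study of these games on random boards was initiated by Stojakovi\'c and Szab\'o~\cite{SS05}. For $b=1$, Ben-Shimon, Ferber, Hefetz and Krivelevich~\cite{BFHK12} proved that Maker wins the Hamiltonicity game as soon as the Erd\H{o}s--R\'enyi process reaches minimum degree $4$. For biased games on $G(n,p)$, Ferber, Glebov, Krivelevich and Naor~\cite{FGKN15} showed that the critical bias is $(1+o(1))np/\log n$ when $np/\log n\to\infty$. For $p=c\log n/n$ with $c$ a large constant, they determined it up to a constant factor and left its value open.

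Much less is known for random geometric graphs. The threshold for Hamiltonicity in this model was found by D\'iaz, Mitsche and P\'erez~\cite{DMP07}, and hitting time versions were proved in~\cite{BBKMW11,MPW11}. Building on these works, Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c~\cite{BDFMS14} obtained hitting time results for the \emph{unbiased} connectivity, perfect matching and Hamiltonicity games in the unit square. To our knowledge, no sharp threshold was known for any bias $b\ge2$.

Two features of the geometric model make the biased game difficult. First, an edge claimed by Breaker threatens both of its endpoints, while Maker can usually defend only one. The analyses in~\cite{FGKN15,GS09} avoid losing a factor of $2$ here because, on their boards, small vertex sets span few edges relative to the degrees. A random geometric graph, however, is covered by cliques whose size is comparable to the degree. Second, the board has no global expansion. It is also too expensive to give each local clique its own share of Maker's moves in a worst-case manner, since this again loses a constant factor.

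In this work, we overcome both difficulties and determine the threshold for every bias. The main idea has a parallel in the work of Ignasiak and Lichev~\cite{IL25} on the power of choice in random geometric graphs. In their online process, an agent keeps one point from each random pair. The agent first chooses blindly, until the region which still needs points has become sparse, and from then on gives that region priority. As the two points of a pair rarely both land there, the region fills as quickly as if every point were kept. Maker faces a similar choice between the two endpoints of each edge claimed by Breaker. The pairs are now chosen by an adversary, so the required sparseness has to be created by Maker's own randomness.

\subsection{Notation}

\head{General and graph-theoretic notation.}
Logarithms are natural and $[m]=\{1,\dots,m\}$. For a graph $G$ and a vertex set $X$, $N_G(X)$ is the set of vertices outside $X$ with a neighbour in $X$. We write $\deg(v)$ for the degree of $v$ in the board. Two disjoint vertex sets are \emph{joined} if there is an edge between them, and \emph{completely joined} if all possible edges between them are present. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.

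\head{Model-specific notation.}
Fix $d\ge2$, and let $\Omega$ be the unit torus $\bbT^d$ or the cube $[0,1]^d$ with the Euclidean metric. The graph $G_\Omega(n,r)$ has as vertices $n$ independent uniform points $X_1,\dots,X_n$ of $\Omega$, and two of them are adjacent when their distance is at most $r$. We write $B(x,r)$ for the ball in $\Omega$ with centre $x$ and radius $r$, and $\theta_d$ for the volume of the unit ball of $\mathbb R^d$. Set
\[
D=\theta_dnr^d,\qquad
\Lambda=\begin{cases}\log n&\text{if }\Omega=\bbT^d,\\[2pt] \max_{0\le i\le d}2^i\log(nr^i)&\text{if }\Omega=[0,1]^d.\end{cases}
\]
Note that $\log n\le\Lambda\le2^d\log n$ for $r\le1$.

\head{Game-theoretic and probabilistic notation.}
We use the standard facts that a larger bias never helps Maker, and that a player gains nothing by giving up moves~\cite{HKSS14}. Breaker \emph{isolates} a vertex if he claims all edges containing it. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Implicit constants may depend on $d$ and on all other fixed parameters.

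\subsection{Main results}

Our main theorem covers all biases and all radii tending to zero. Both theorems below hold regardless of who moves first.

\begin{theorem}\label{thm:geo}
Fix $d\ge2$ and $\eps>0$. Let $r=r(n)\to0$, and let $b=b(n)\ge1$ be an integer. In the $(1:b)$ game on $G_\Omega(n,r)$,
\begin{enumerate}[label=\emph{(\roman*)}]
\item if $\theta_dnr^d\ge(1+\eps)b\Lambda$, then whp Maker can build a Hamilton cycle;
\item if $\theta_dnr^d\le(1-\eps)b\Lambda$, then whp Breaker can isolate a vertex.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $b^*$ be the largest bias for which Maker wins the Hamiltonicity game, the connectivity game or (for even $n$) the perfect matching game. If $D/\Lambda\to\infty$, then whp $b^*=(1+o(1))D/\Lambda$. If $D/\Lambda$ tends to a non-integer $c>1$, then whp $b^*=\lfloor c\rfloor$.

For fixed $b$, the threshold is $D=b\log n$ on the torus and $D=(2^{d-1}/d)\,b\log n$ in the cube. For larger bias, the corners eventually take over. For example, in the unit square with $r=n^{-a}$ and $0<a<1/2$, whp
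\[
b^*=(1+o(1))\frac{\pi n^{1-2a}}{\max\{2-2a,\,4-8a\}\log n}.
\]
Here Breaker attacks along the sides when $a>1/3$, and in a corner when $a<1/3$.
\end{remark}

The core of Maker's strategy does not use geometry. It also settles the range left open in~\cite{FGKN15}.

\begin{theorem}\label{thm:gnp}
Fix an integer $b\ge1$ and $\eps>0$. In the $(1:b)$ game on $G(n,p)$, whp Maker can build a Hamilton cycle if $np\ge(1+\eps)b\log n$, and whp Breaker can isolate a vertex if $np\le(1-\eps)b\log n$. In particular, if $p=c\log n/n$ for a non-integer $c>1$, then whp $b^*=\lfloor c\rfloor$.
\end{theorem}

For $b=1$, the results of~\cite{BFHK12} and, in the unit square, of~\cite{BDFMS14} are more precise than ours.

\head{Outline of the proofs.}
The governing quantity is $\sum_v(1-1/b)^{\deg(v)}$. Suppose that Maker picks one of Breaker's last $b$ edges at random and could defend both of its endpoints. Then a vertex $v$ would remain undefended with probability at most $(1-1/b)^{\deg(v)}$.

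To get close to this ideal, Maker spends a small fraction of her moves on blind replies, in which she defends a random endpoint of the chosen edge. This gives most vertices $\Theta(\log n)$ edges of Maker long before they are in danger. We call the remaining vertices \emph{late}. Whatever Breaker does, any $j$ given vertices are all late with probability at most $n^{-\kappa j}$, for a constant $\kappa>0$. Hence only a negligible proportion of the neighbours of any vertex are late. Maker can therefore give late vertices priority in almost all her moves, and conflicts between them cost almost nothing.

To obtain a Hamilton cycle, we tessellate $\Omega$ and attach the sparse cells to a connected sea of full cells, as in~\cite{BBKMW11,IL25,MPW11}. This partitions the vertices into large cliques arranged in a cycle. Blind replies stay within these cliques, and each late vertex is moved to a clique into which Maker has enough of its edges. Every resulting part induces an expander in Maker's graph, and we conclude with a theorem from~\cite{DMMPS24}.

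Several ingredients are borrowed from earlier work on games. Random strategies for Maker go back at least to Bednarska and {\L}uczak~\cite{BL00}. Building an expander from randomly chosen edges is Krivelevich's idea~\cite{Kri11}, and our hidden lists are in the spirit of Ferber, Krivelevich and Naves~\cite{FKN15}. We also use the potential function of Erd\H{o}s and Selfridge~\cite{ES73} and Beck~\cite{Bec82}. Breaker's strategy is the box game of~\cite{CE78}, played on a suitable set of vertices of low degree.

\head{Plan of the paper.}
Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:strategy} analyses Maker's strategy on a general board. We apply it to random geometric graphs in Section~\ref{sec:geo} and to binomial random graphs in Section~\ref{sec:gnp}. Section~\ref{sec:breaker} treats Breaker's side of both theorems, and Section~\ref{sec:conclusion} lists some open questions. Throughout, we assume without loss of generality that $\eps\le1/2$ and that $n$ is large.

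\section{Preliminaries}\label{sec:prelim}

\subsection{Concentration inequalities}

We use the following standard forms of Chernoff's bound.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a binomial random variable, and let $\mu\ge\bbE X$, $t\in(0,1]$, $z\in(0,1)$ and $x\ge0$. Then
\begin{gather*}
\bbP(X\le\bbE X/2)\le\e^{-\bbE X/8},\qquad \bbP(X\le x)\le z^{-x}\e^{-(1-z)\bbE X},\\
\bbP(X\ge(1+t)\mu)\le\e^{-t^2\mu/3},\qquad \bbP(X\ge8\mu)\le\e^{-8\mu}.
\end{gather*}
\end{lemma}

We also use the maximal inequality: a non-negative supermartingale started at $z_0$ ever reaches $[x,\infty)$ with probability at most $z_0/x$.

\subsection{Expanders}

A graph $H$ on $m\ge3$ vertices is a \emph{$C$-expander} if $|N_H(X)|\ge C|X|$ whenever $|X|<m/(2C)$, and any two disjoint sets of at least $m/(2C)$ vertices are joined. The following theorem is due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

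\begin{theorem}[see Theorem~7.1 in~\cite{DMMPS24}]\label{thm:expander}
For every sufficiently large $C$, every $C$-expander is Hamilton-connected.
\end{theorem}

We fix such an integer $C\ge2$ for the rest of the paper.

\begin{lemma}\label{lem:expander}
Let $H$ be a graph on $m$ vertices and let $1\le s\le m/(2C)$ be an integer. Suppose that any two disjoint sets of $s$ vertices are joined, and that $|N_H(X)|\ge C|X|$ whenever $|X|<s$. Then $H$ is Hamilton-connected.
\end{lemma}
\begin{proof}
If $s\le|X|<m/(2C)$, then fewer than $s$ vertices lie outside $X\cup N_H(X)$. Hence $|N_H(X)|\ge m-m/C\ge m/2\ge C|X|$, and $H$ is a $C$-expander.
\end{proof}

\subsection{The box game}

\begin{theorem}[see~\cite{CE78} and Chapter~3 in~\cite{HKSS14}]\label{thm:box}
Consider $m$ disjoint sets of at most $k$ elements each. The first player claims $b$ elements per move and the second player claims one. If $k\le(b-1)\sum_{j=1}^{m-1}1/j$, then the first player can claim all elements of one of the sets.
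\end{theorem}

Theorem~\ref{thm:box} is not accurate enough for bounded $b$. Part (b) of the next lemma covers that case.

\begin{lemma}\label{lem:box}
Let $S$ be a set of at least $16$ vertices in a graph $G$, each of degree at most $k$. Suppose that $S$ spans at most $b|S|/8$ edges, and that
\[
\text{\emph{(a)}}\quad k\le(b-1)\log(|S|/2)\qquad\text{or}\qquad\text{\emph{(b)}}\quad(1-1/b)^k|S|>2b,
\]
where $0^0=1$. Then Breaker can isolate a vertex in the $(1:b)$ game on $G$, even if Maker starts.
\end{lemma}
\begin{proof}
Breaker first claims all free edges inside $S$, which takes at most $|S|/8+1$ moves. Before his next move, Maker has claimed at most $|S|/8+2$ edges. So $m\ge|S|/2$ vertices of $S$ are still \emph{untouched} by her edges, and the sets of free edges at these vertices are disjoint. In case (a), Theorem~\ref{thm:box} applies.

In case (b), Breaker performs $k$ sweeps. In each sweep, he claims one free edge at every untouched vertex of $S$ that has one. A sweep which starts with $m'$ untouched vertices takes at most $\lceil m'/b\rceil$ moves. After Maker's replies, at least $(1-1/b)m'-1$ of them remain untouched. So at least $(1-1/b)^km-b>0$ vertices are untouched after $k$ sweeps, and Breaker owns all edges at these vertices.
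\end{proof}

\section{Maker's strategy on a general board}\label{sec:strategy}

For the rest of the paper, set $\ell=b\log n$. In the next proposition, $A(v)$ is a set of preferred neighbours of $v$, and $L$ is the set of vertices whose preference is not respected.

\begin{proposition}\label{prop:main}
Fix $\sigma\in(0,1/3)$ and $\xi,\eta,C_0>0$. There is $\kappa>0$ such that the following holds for every fixed $\zeta\in(0,1)$, all sufficiently large $n$ and every integer $b\ge1$. Set $\rho=1-(1-3\sigma)/b$. Consider an $n$-vertex graph $G$, sets $A(v)\subseteq N_G(v)$ for $v\in V(G)$, and a family $\cF$ of subsets of $E(G)$ such that
\begin{enumerate}[label=\upshape\textbf{A\arabic*}]
\item\label{A1} $\eta\ell\le|A(v)|\le\deg(v)\le C_0\ell$ for every vertex $v$;
\item\label{A2} $\sum_v\rho^{\deg(v)}\le n^{-\xi}$;
\item\label{A3} $\sum_{F\in\cF}(1+\sigma)^{-|F|/b}\le1/4$.
\end{enumerate}
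Then, in the $(1:b)$ game on $G$ with Breaker starting, Maker can build a graph $M$ for which there are sets $L\subseteq V(G)$ and $T(v)\subseteq N_M(v)\setminus L$, $v\in V(G)$, with the following properties.
\begin{enumerate}[label=\upshape\textbf{B\arabic*}]
\item\label{B1} For every $v$ we have $|T(v)|\ge(\kappa/2)\log n$. If $v\notin L$, then $T(v)\subseteq A(v)$.
\item\label{B2} Every vertex has at most $\ell/\sqrt{\log n}$ neighbours in $G$ which belong to $L$.
\item\label{B3} If $X,Y$ are non-empty vertex sets with $|Y|\le\min\{|X|/\zeta,\,\ell/(\log n)^{1/4}\}$, then $|T(x)\cap Y|<\zeta\log n$ for some $x\in X$.
\item\label{B4} $M$ contains an edge of every $F\in\cF$.
\end{enumerate}
\end{proposition}

We allow Maker to pass. The game is finite and has perfect information, so one of the players has a deterministic winning strategy. It therefore suffices to fix a deterministic strategy of Breaker and to give a random strategy of Maker which beats it with positive probability. Define
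\[
\alpha=\min\Big\{\frac\eta4,\frac{\xi}{14\log(1/\sigma)}\Big\},\qquad\kappa=\frac{\sigma\alpha}8,\qquad h=\alpha\ell,\qquad K=\lceil\kappa\log n\rceil.
\]
For large $n$, we have $b\le h$ and $K\le\alpha\log n\le h$. Also, $|A(v)|\ge4h$ for every $v$.

\subsection{Description of the strategy}

A \emph{round} consists of a move of Breaker and Maker's reply. Before the game, Maker samples for every vertex $v$ an infinite \emph{list} of independent uniform elements of $N_G(v)$. The lists are independent of each other and hidden from Breaker.

\head{The status of a vertex.}
During the game, every vertex collects \emph{first targets} and possibly also \emph{second targets}. Statuses are updated at the end of each round. A vertex with fewer than $K$ first targets is \emph{fresh} as long as Breaker has fewer than $h$ edges at it. If Breaker has at least $h$ edges at it at the end of a round, it becomes \emph{late} and stays late forever. A late vertex is \emph{urgent} while it has fewer than $K$ second targets.

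\head{Serving a vertex.}
For a fresh vertex $v$, call $u$ \emph{admissible} if $u\in A(v)$, the edge $uv$ is not Breaker's, and $u$ is not yet a first target of $v$. For an urgent vertex $v$, call $u$ admissible if $u\in N_G(v)$, the edge $uv$ is not Breaker's, and $u$ is not yet a second target of $v$.

To \emph{serve} $v$, Maker reads new entries of its list until she finds an admissible vertex $u$. She makes $u$ a first or second target of $v$, respectively, and claims $uv$ unless she already owns it.

\head{The potential.}
Let $\beta(F)$ be the current number of Breaker's edges in $F$. Set
\[
\Psi=\sum_F(1+\sigma)^{(\beta(F)-|F|)/b},
\]
where the sum runs over those $F\in\cF$ which contain no edge of Maker. The \emph{weight} of a free edge is the sum of the terms whose set $F$ contains it.

\head{Maker's reply.}
Suppose that Breaker has just claimed $e_1,\dots,e_b$. If some urgent vertex now has fewer than $2h$ edges which are not Breaker's, Maker \emph{gives up} and the process stops. Otherwise, she picks $j\in[b]$ uniformly at random and, independently, one of three modes.
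\begin{enumerate}[label=\upshape\textbf{C\arabic*}]
\item\label{C1} With probability $\sigma$, she picks a uniform endpoint of $e_j$ and serves it if it is fresh.
\item\label{C2} With probability $1-2\sigma$, she checks whether exactly one endpoint of $e_j$ is urgent, and if so she serves it.
\item\label{C3} With probability $\sigma$, she claims a free edge of maximum weight.
\end{enumerate}
She passes whenever the rule gives her no edge to claim. This includes the case where Breaker's last move was incomplete and $e_j$ does not exist. These random choices, which we call \emph{coins}, are independent of the lists and of the earlier coins.

When a round ends with no free edge, Maker keeps serving each fresh or urgent vertex until it has $K$ targets of the relevant kind. This needs no moves, since every edge which is not Breaker's is now hers.

\medskip
Whenever a vertex is served, it has at least $h$ admissible neighbours. Indeed, Breaker has at most $h+b\le2h$ edges at a fresh vertex, so at least $4h-2h-K\ge h$ vertices are admissible. An urgent vertex has at least $2h$ edges which are not Breaker's, either because Maker did not give up or because it has only just become late. So at least $2h-K\ge h$ vertices are admissible in this case too.

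Let $L$ be the set of vertices which become late before the process stops. For $v\notin L$, let $T(v)$ be the set of its first targets outside $L$. For $v\in L$, let $T(v)$ be the set of its second targets outside $L$.

\subsection{Analysis of the strategy}

We first show that the blind replies~\ref{C1} make $L$ sparse.

\begin{lemma}\label{lem:late}
For every $W\subseteq V(G)$, conditionally on all lists, $\bbP(W\subseteq L)\le n^{-\kappa|W|}$. Moreover, \ref{B2} holds whp.
\end{lemma}
\begin{proof}
Condition on the lists. In a given round, let $x$ be the number of pairs $(j,v)$ such that $v\in W$ is a fresh endpoint of $e_j$. Let $H$ be the sum of these numbers over the completed rounds, and let $S$ be the number of first targets chosen for vertices of $W$ in these rounds.

The number $x$, and whether Maker gives up, are determined before the coins of the round are tossed. If she does not give up, then $S$ increases by one with probability $\sigma x/(2b)$ and is unchanged otherwise. Since
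\[
1-(1-\e^{-1})\frac{\sigma x}{2b}\le\exp\Big(-\frac{\sigma x}{4b}\Big),
\]
the process $\exp(\sigma H/(4b)-S)$ is a supermartingale started at $1$. If all vertices of $W$ are late, then $H\ge h|W|$ and $S\le(K-1)|W|\le\kappa|W|\log n$. As $\sigma h/(4b)=2\kappa\log n$, the supermartingale is then at least $n^{\kappa|W|}$. The maximal inequality gives the first statement.

Set $t=\lceil\ell/\sqrt{\log n}\rceil\ge\sqrt{\log n}$. By~\ref{A1}, a given vertex $v$ has at least $t$ neighbours in $L$ with probability at most
\[
\binom{\deg(v)}tn^{-\kappa t}\le\big(\e C_0\sqrt{\log n}\cdot n^{-\kappa}\big)^t=o(1/n).
\]
A union bound over $v$ gives~\ref{B2}.
\end{proof}

The next lemma is where the factor of $2$ is saved.

\begin{lemma}\label{lem:giveup}
Whp Maker does not give up.
\end{lemma}
\begin{proof}
Fix a vertex $v$. Call an edge $uv$ claimed by Breaker \emph{uncontested} if, at the start of that round, $v$ was urgent and $u$ was not. Let $H_v$ be the number of uncontested edges at $v$ in the completed rounds, and let $S_v$ be the number of second targets chosen for $v$ in these rounds.

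In a round with $x$ uncontested edges at $v$ in which Maker does not give up, $S_v$ increases by one with probability $(1-2\sigma)x/b$. By Bernoulli's inequality,
\[
1-(1-\sigma)(1-2\sigma)\frac xb\le1-(1-3\sigma)\frac xb\le\rho^x.
\]
Hence $\sigma^{S_v}\rho^{-H_v}$ is a supermartingale started at $1$.

Suppose that Maker gives up because of $v$ and that~\ref{B2} holds. Then $S_v<K$, and Breaker has more than $\deg(v)-2h$ edges at $v$. Of these edges,
\begin{itemize}
\item at most $h+b\le2h$ were claimed before $v$ became late;
\item at most $b\le h$ were claimed in the current round;
\item at most $\ell/\sqrt{\log n}\le h$ have their other endpoint in $L$.
\end{itemize}
All the others are counted by $H_v$, so $H_v\ge\deg(v)-6h$. By the maximal inequality, this situation has probability at most $\sigma^{-K}\rho^{\deg(v)-6h}$.

Bernoulli's inequality also gives $\rho^b\ge3\sigma\ge\sigma$. Therefore
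\[
\sigma^{-K}\rho^{-6h}\le\sigma^{-K-6h/b}\le\sigma^{-7\alpha\log n}\le n^{\xi/2}.
\]
Summing over $v$ and using~\ref{A2}, the probability that Maker gives up while~\ref{B2} holds is at most $n^{-\xi/2}$. Lemma~\ref{lem:late} completes the proof.
\end{proof}

\begin{lemma}\label{lem:lists}
Whp \ref{B1} and \ref{B3} hold.
\end{lemma}
\begin{proof}
Set $R=\lceil(C_0/\alpha)(4K+24\log n)\rceil=O(\log n)$, and call the first $R$ entries of a list its \emph{head}. Conditionally on everything revealed so far, each newly read entry is admissible with probability at least $h/(C_0\ell)=\alpha/C_0$. Every vertex is served at most $2K$ times. By Lemma~\ref{lem:chernoff}, Maker reads beyond the head of a given list with probability at most
\[
\bbP\big(\Bin(R,\alpha/C_0)<2K\big)\le n^{-3}.
\]
So whp all targets of every vertex lie in the head of its list.

Set $j_0=\lceil2/\kappa\rceil$. By the conditional bound in Lemma~\ref{lem:late}, the probability that some head contains $j_0$ distinct vertices of $L$ is at most $nR^{j_0}n^{-\kappa j_0}=o(1)$. Together with Lemma~\ref{lem:giveup}, this shows that whp $|T(v)|\ge K-j_0\ge(\kappa/2)\log n$ for all $v$. This gives~\ref{B1}.

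Now fix $X,Y$ as in~\ref{B3}. Every entry of a list lies in $Y$ with probability at most $|Y|/(\eta\ell)\le\eta^{-1}(\log n)^{-1/4}$. So a given head has at least $\zeta\log n$ entries in $Y$ with probability at most
\[
2^R\big(\eta^{-1}(\log n)^{-1/4}\big)^{\zeta\log n}\le n^{-1/\zeta-3}.
\]
The lists are independent, and there are at most $n^{j+j/\zeta}$ pairs $X,Y$ with $|X|=j$. Hence the probability that, for some pair, this happens to the heads of all $x\in X$ is at most $\sum_{j\ge1}n^{-2j}=o(1)$. This gives~\ref{B3}.
\end{proof}

The last lemma is the argument of~\cite{Bec82,ES73}, carried out in expectation.

\begin{lemma}\label{lem:potential}
The probability that Breaker claims all edges of some $F\in\cF$ before the process stops is at most $1/3$.
\end{lemma}
\begin{proof}
Let $\Psi_t$ be the potential right after Breaker's $t$-th move, and let $w_t$ be the maximum weight of a free edge at that moment, with $w_t=0$ if there is none. Maker's reply increases neither the potential nor any weight. By~\ref{C3}, it decreases the potential by $w_t$ with probability at least $\sigma$.

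Write $1+\lambda=(1+\sigma)^{1/b}$. Each edge claimed by Breaker increases $\Psi$ by $\lambda$ times its current weight, and multiplies every weight by at most $1+\lambda$. So his next move increases $\Psi$ by at most
\[
\sum_{j=0}^{b-1}\lambda(1+\lambda)^jw_t=\sigma w_t.
\]
Thus $(\Psi_t)_{t\ge1}$, stopped with the process, is a supermartingale. By~\ref{A3}, $\Psi_1\le(1+\sigma)/4\le1/3$. A set $F$ claimed entirely by Breaker contributes $1$ to the potential, so the maximal inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:late}--\ref{lem:potential}, with probability at least $2/3-o(1)$, Maker does not give up and \ref{B1}--\ref{B4} hold. All estimates are uniform in $b$, in the board and in Breaker's strategy. So, for large $n$, no strategy of Breaker is winning.
\end{proof}

\section{Maker's win on the random geometric graph}\label{sec:geo}

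In this section we prove Theorem~\ref{thm:geo}(i). Write $G=G_\Omega(n,r)$. By increasing the bias, we may assume that $b=\lfloor D/((1+\eps)\Lambda)\rfloor$. Then
\begin{equation}\label{eq:range}
D\ge(1+\eps)b\Lambda\qquad\text{and}\qquad\ell\le D\le3\cdot2^d\ell.
\end{equation}
By the definition of $\Lambda$, we also have
\begin{equation}\label{eq:entropy}
nr^i\le\exp(\Lambda/2^i)
\end{equation}
for $0\le i\le d$ in the cube, and for $i=0$ on the torus.

\subsection{A cycle of cliques}

For bounded $b$, the graph $G$ can have empty regions of volume $\Theta(r^d)$. The next lemma shows that these can be bypassed.

\begin{lemma}\label{lem:blocks}
There are constants $\eta,C_1>0$ such that whp $V(G)$ has a partition into cliques $Z_1,\dots,Z_m$, with $m\ge3$ and indices taken modulo $m$, which has the following properties.
\begin{enumerate}[label=\upshape\textbf{D\arabic*}]
\item\label{D1} There are sets $Z_j'\subseteq Z_j$ of size at least $2\eta\ell$ such that $Z_j'$ and $Z_{j+1}'$ are completely joined for every $j$.
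\item\label{D2} For every $j$, at most $C_1$ of the cliques intersect $Z_j\cup N_G(Z_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed in four steps.

\head{Step 1: Tessellation.}
Fix $c>2\sqrt d$ such that $(1-2\sqrt d/c)^d\ge1-\eps/3$. Tessellate $\Omega$ into closed cubic \emph{cells} of side $a=1/\lceil c/r\rceil\in[r/(2c),r/c]$. The \emph{distance} between two cells is the $\ell_\infty$-distance between their centres. Two distinct cells are \emph{adjacent} if their union has Euclidean diameter at most $r$. In particular, cells sharing a facet are adjacent.

Set $u=\lceil\theta_d(2c)^d\rceil$, so that any $u$ cells have total volume at least $\theta_dr^d$, and set $J=2u+9$. Fix $\tau>0$ with $u\tau\log(10/\eps)\le2^{-d}\eps/15$. A cell is \emph{full} if it contains at least $\tau D$ vertices.

For a cell $q$, let $\cU(q)$ be the set of cells at distance at most $Jr$ from $q$. In the cube, let $i(q)$ be the number of coordinates in which the centre of $q$ is within $(J+2)r$ of $\{0,1\}$. On the torus, set $i(q)=0$.

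\begin{claim}\label{cl:volume}
Whp, for every cell $q$, the non-full cells in $\cU(q)$ have total volume less than $(1-\eps/3)2^{-i(q)}\theta_dr^d$.
\end{claim}
\begin{proof}
Suppose that this fails for a cell $q$ with $i(q)=i$. Then some set of at most $u$ cells of $\cU(q)$ has volume at least $(1-\eps/3)2^{-i}\theta_dr^d$ and contains at most $u\tau D$ vertices. For a given set of cells, Lemma~\ref{lem:chernoff} with $z=\eps/10$ and~\eqref{eq:range} bound the probability of this by
\[
\exp\Big(u\tau D\log\frac{10}\eps-\Big(1-\frac\eps{10}\Big)\Big(1-\frac\eps3\Big)\frac D{2^i}\Big)\le\exp\Big(-\Big(1-\frac\eps2\Big)\frac D{2^i}\Big)\le\exp\Big(-\Big(1+\frac\eps4\Big)\frac\Lambda{2^i}\Big).
\]
There are $O(r^{i-d})=O(nr^i)$ choices for $q$, and $O(1)$ choices for the set given $q$. The claim follows from~\eqref{eq:entropy} and a union bound.
\end{proof}

From now on, we assume the conclusion of Claim~\ref{cl:volume}.

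\head{Step 2: Small sets of cells have full neighbours.}
Let $\cS$ be a set of cells, all at distance at most $(J-2)r$ from some $q\in\cS$. We show that some full cell outside $\cS$ is adjacent to a cell of $\cS$.

Since $r\to0$, we may work in Euclidean coordinates around $q$. Set $i=i(q)$. By symmetry, assume that the $i$ nearby facets of $\Omega$ are $x_1=0,\dots,x_i=0$. For each of the $2^{d-i}$ vectors $w\in\{-1,1\}^d$ with $w_1=\dots=w_i=1$, choose a point $p_w\in\bigcup\cS$ maximising $\langle w,\cdot\rangle$. Define
\[
O_w=\big\{p_w+y:\ \|y\|_2<(1-2\sqrt d/c)r\ \text{ and }\ w_jy_j>0\text{ for all }j\in[d]\big\}.
\]
Each set $O_w$ lies in $\Omega$ and is disjoint from $\bigcup\cS$.

These sets are also pairwise disjoint. Indeed, suppose that $p_w+y=p_{w'}+y'$ is a common point of $O_w$ and $O_{w'}$, where $w\ne w'$. The choice of $p_w$ and $p_{w'}$ gives
\[
0\le\langle w-w',\,p_w-p_{w'}\rangle=\langle w-w',\,y'-y\rangle.
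\]
But every coordinate with $w_j\ne w_j'$ contributes a negative term to the last expression, and the other coordinates contribute zero.

It follows that the sets $O_w$ have total volume at least $(1-\eps/3)2^{-i}\theta_dr^d$. Every cell meeting $O_w$ belongs to $\cU(q)\setminus\cS$ and is adjacent to a cell of $\cS$ containing $p_w$. By Claim~\ref{cl:volume}, one of these cells is full.

\head{Step 3: The sea is connected.}
Let $\cG$ be the adjacency graph of the full cells. Step~2, applied to a single cell, shows that every cell is adjacent to a full cell. Applied to a component of $\cG$, it shows that the component of any full cell $q$ contains a cell at distance more than $(J-2)r$ from $q$.

Suppose that $\cG$ is disconnected. Label every full cell by its component, and every other cell by the component of an adjacent full cell. Some two cells sharing a facet have different labels. Hence there are distinct components $\cA,\cA'$ and cells $q\in\cA$, $q'\in\cA'$ at distance at most $3r$.

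Both components contain cells at distance more than $(J-5)r=(2u+4)r$ from $q$, and adjacent cells are at distance at most $r$. So, for every $t\in\{2,\dots,u+1\}$, both components meet the \emph{shell} of cells whose distance from $q$ lies in $(2tr,(2t+2)r]$.

Each shell is connected through shared facets. To see this, write it as the union of at most $2d$ boxes of cells, one for each coordinate and each direction in which the distance $2tr$ can be exceeded. Every coordinate gives at least one non-empty box, and non-empty boxes for different coordinates intersect. Since $d\ge2$, the union is connected.

As $\cA\ne\cA'$, each of the $u$ shells must contain a non-full cell. These cells lie in $\cU(q)$ and have total volume at least $\theta_dr^d$, which contradicts Claim~\ref{cl:volume}.

\head{Step 4: Forming the cliques.}
Take a spanning tree of $\cG$, and attach every non-full cell as a leaf to an adjacent full cell. The resulting tree has maximum degree at most a constant $c_1=c_1(c,d)$. As in~\cite{BBKMW11,DMP07}, consider a closed walk $q_1,\dots,q_m$ which traverses every edge of this tree twice. It visits every non-full cell exactly once.

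The \emph{anchor} of $j\in[m]$ is $q_j$ if $q_j$ is full, and the neighbour of $q_j$ in the tree otherwise. Every full cell is the anchor of between $1$ and $2c_1$ indices. Distribute its vertices among these indices as evenly as possible, and let $Z_j'$ be the share of $j$. Set $Z_j=Z_j'$ if $q_j$ is full. Otherwise, let $Z_j$ consist of $Z_j'$ and all vertices in $q_j$.

The sets $Z_j$ are cliques and partition $V(G)$. We have $|Z_j'|\ge\lfloor\tau D/(2c_1)\rfloor\ge2\eta\ell$ for $\eta=\tau/(8c_1)$. Consecutive anchors are equal or adjacent, which gives~\ref{D1}. Finally, $Z_j$ lies within distance $r$ of its anchor, and each cell is the anchor of at most $2c_1$ indices. This gives~\ref{D2}.
\end{proof}

\subsection{Building the Hamilton cycle}

\begin{proof}[Proof of Theorem~\ref{thm:geo}(i)]
Assume the conclusion of Lemma~\ref{lem:blocks}, and set
\[
\sigma=\eps/20,\qquad\xi=\eps/2^{d+2},\qquad C_0=24\cdot2^d,\qquad s=\lceil\ell/(\log n)^{1/3}\rceil.
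\]
For $v\in Z_j$, let $A(v)=Z_j\setminus\{v\}$. Let $\cF$ consist of the edge sets between all pairs of disjoint sets of $s$ vertices which are completely joined in $G$.

\head{Step 1: Checking the assumptions.}
By Lemma~\ref{lem:chernoff} and~\eqref{eq:range}, whp all degrees are at most $8D\le C_0\ell$. Together with~\ref{D1}, this gives~\ref{A1}.

For~\ref{A2}, note that
\[
\bbE\sum_v\rho^{\deg(v)}=n\int_\Omega\Big(1-\frac{1-3\sigma}b\Vol(B(x,r))\Big)^{n-1}dx.
\]
In the cube, the points with exactly $i$ coordinates within $r$ of $\{0,1\}$ form a set of volume $O(r^i)$, and they satisfy $\Vol(B(x,r))\ge2^{-i}\theta_dr^d$. On the torus, only $i=0$ is needed. Since $(1+\eps)(1-3\sigma)(1-1/n)\ge1+\eps/2$, it follows from~\eqref{eq:range} and~\eqref{eq:entropy} that the expectation is at most
\[
\sum_iO(nr^i)\exp\Big(-\Big(1+\frac\eps2\Big)\frac\Lambda{2^i}\Big)=O(n^{-2\xi}).
\]
By Markov's inequality, \ref{A2} holds whp.

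In a completely joined pair, each set lies in the neighbourhood of any vertex of the other set. So $|\cF|\le n^24^{C_0\ell}$. Each $F\in\cF$ satisfies $|F|/b=s^2/b\ge\ell(\log n)^{1/3}$. As $\ell\ge\log n$, this gives~\ref{A3}.

Let $\kappa$ be given by Proposition~\ref{prop:main}. Apply the proposition with $\zeta=\min\{1/(C+1),\,\kappa/(2C_1)\}$ to obtain $M$, $L$ and the sets $T(v)$. We show that $M$ is Hamiltonian.

\head{Step 2: Relocating the late vertices.}
Assign every vertex of $Z_j\setminus L$ to the index $j$. Assign every $v\in L$ to an index $j$ which maximises $|T(v)\cap Z_j|$. Let $V_j$ be the set of vertices assigned to $j$. The sets $T(v)$ avoid $L$, so \ref{B1} and \ref{D2} give
\begin{equation}\label{eq:home}
|T(v)\cap V_j|\ge\frac{\kappa}{2C_1}\log n\ge\zeta\log n\qquad\text{for all }v\in V_j.
\end{equation}
By~\ref{B2}, every clique of $G$ contains at most $1+\ell/\sqrt{\log n}=o(s)$ vertices of $L$. Using~\ref{D2} again, we see that $V_j$ differs from $Z_j$ in $o(s)$ vertices. In particular, $|V_j|\ge\eta\ell\ge4Cs$.

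\head{Step 3: Each $M[V_j]$ is Hamilton-connected.}
Any two disjoint subsets of $V_j$ of size $2s$ contain at least $s$ vertices of the clique $Z_j$ each. By~\ref{B4}, they are joined in $M$.

Suppose that $X\subseteq V_j$ satisfies $|X|<2s$ and has fewer than $C|X|$ neighbours in $M[V_j]$. Let $Y$ consist of $X$ and these neighbours. Then $|Y|\le(C+1)|X|\le|X|/\zeta$ and $|Y|\le2(C+1)s\le\ell/(\log n)^{1/4}$. By~\eqref{eq:home}, every $x\in X$ satisfies $|T(x)\cap Y|\ge\zeta\log n$, which contradicts~\ref{B3}. Hence Lemma~\ref{lem:expander} applies to $M[V_j]$ with $2s$ in place of $s$.

\head{Step 4: Closing the cycle.}
Each set $Z_j'\setminus L$ lies in $V_j$ and has more than $s$ vertices. By~\ref{D1} and~\ref{B4}, we can greedily choose vertex-disjoint edges $y_jx_{j+1}$ of $M$, for $j\in[m]$, with $x_j,y_j\in Z_j'\setminus L$. By Step~3, each $M[V_j]$ has a Hamilton path from $x_j$ to $y_j$. These paths and the chosen edges form a Hamilton cycle of $M$.
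\end{proof}

\section{Maker's win on the binomial random graph}\label{sec:gnp}

\begin{proof}[Proof of Theorem~\ref{thm:gnp} for Maker]
By monotonicity, we may assume that $np=(1+\eps)\ell$. Set $\sigma=\eps/20$, $\xi=\eps/4$ and $A(v)=N_G(v)$, where $G=G(n,p)$. We have
\[
\bbE\sum_v\rho^{\deg(v)}=n\Big(1-\frac{(1-3\sigma)p}b\Big)^{n-1}\le n^{-\eps/2},
\]
so \ref{A2} holds whp. Since $\rho^b\ge\sigma$, property~\ref{A2} implies that all degrees are at least $\xi\ell/\log(1/\sigma)$. By Lemma~\ref{lem:chernoff}, whp all degrees are at most $12\ell$. This gives~\ref{A1}.

Set $s=\lceil n/(\log n)^{1/3}\rceil$, and let $\cF$ consist of the edge sets between all pairs of disjoint sets of $s$ vertices. There are at most $4^n$ such pairs, and $s^2p\ge bn(\log n)^{1/3}$. By Lemma~\ref{lem:chernoff}, whp every such pair has at least $s^2p/2$ edges between its sets, and then \ref{A3} holds. By Proposition~\ref{prop:main}, Maker can build a graph $M$ of minimum degree at least $(\kappa/2)\log n$ in which any two disjoint sets of $s$ vertices are joined.

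Set $\gamma=\kappa/(4(C+1))$. The probability that some set of $y$ vertices, with $1\le y\le(C+1)s$, spans at least $\gamma y\log n$ edges of $G$ is at most
\[
\sum_{y=1}^{(C+1)s}n^y\Big(\frac{\e yp}{\gamma\log n}\Big)^{\gamma y\log n}=o(1),
\]
because the expression in brackets is $O(s/n)=o(1)$. Assume that there is no such set. If $|X|<s$ and $|N_M(X)|<C|X|$, then $Y=X\cup N_M(X)$ spans at least $(\kappa/4)|X|\log n\ge\gamma|Y|\log n$ edges, a contradiction. By Lemma~\ref{lem:expander}, $M$ is Hamilton-connected, and hence Hamiltonian.
\end{proof}

\section{Breaker's win}\label{sec:breaker}

\begin{proof}[Proof of Theorem~\ref{thm:geo}(ii)]
In the cube, let $i$ attain the maximum in the definition of $\Lambda$. On the torus, let $i=0$. Set $\nu=nr^i$, so that $\log\nu=\Lambda/2^i\ge2^{-d}\log n$.

For a small constant $\lambda>0$, consider the region $Q=[0,\lambda r]^i\times[0,1]^{d-i}$. For $x\in Q$, the ball $B(x,r)$ is covered by its part where the first $i$ coordinates are at least those of $x$, together with $i$ slabs of width $\lambda r$. So its volume is at most $2^{-i}\theta_dr^d+d2^{d-1}\lambda r^d$. If $\lambda$ is small enough, then
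\begin{equation}\label{eq:mu}
n\Vol(B(x,r))\le\Big(1+\frac\eps{10}\Big)\frac D{2^i}\le\mu:=\Big(1-\frac{9\eps}{10}\Big)b\log\nu\qquad\text{for all }x\in Q.
\end{equation}

Set $n'=\lfloor n/(\log n)^2\rfloor$ and $S_0=\{X_1,\dots,X_{n'}\}\cap Q$. Then $\bbE|S_0|=\Theta(\nu/(\log n)^2)=\nu^{1-o(1)}$, and whp $|S_0|=(1+o(1))\bbE|S_0|$. Moreover,
\begin{equation}\label{eq:sparse}
n'\theta_dr^d=O(b/\log n).
\end{equation}
Let $b_0=b_0(d,\eps)$ be a large constant. We distinguish two cases.

\head{Case 1: $b\ge b_0$.}
Here $\mu\ge2^{-d-1}b_0\log n$. By~\eqref{eq:mu} and Lemma~\ref{lem:chernoff}, whp every vertex in $Q$ has degree at most $k=(1+\eps/10)\mu$. By~\eqref{eq:sparse} and Markov's inequality, whp $S_0$ spans at most $b|S_0|/8$ edges. Also, whp
\[
k\le(1-4\eps/5)b\log\nu\le(b-1)\log(|S_0|/2).
\]
Hence Lemma~\ref{lem:box}(a) applies to $S_0$.

\head{Case 2: $b<b_0$.}
Now Breaker uses vertices of atypically low degree. Let $S_1$ be the set of points of $S_0$ at distance more than $2r$ from all other points among $X_1,\dots,X_{n'}$. By~\eqref{eq:sparse} and Markov's inequality, whp $|S_1|\ge|S_0|/2=\nu^{1-o(1)}$. Condition on $X_1,\dots,X_{n'}$ with this property.

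Set $\mu'=(1-1/b)\mu$ and $k=\lfloor\mu'\rfloor$. Let $S$ be the set of vertices of $S_1$ of degree at most $k$. By~\eqref{eq:mu}, the degree of every $v\in S_1$ is stochastically dominated by $\Bin(n,\mu/n)$. Since $k\le\mu=O(\log n)$, we obtain
\[
(1-1/b)^k\,\bbP(v\in S)\ge(1-o(1))\,\e^{-\mu}\frac{(\mu')^k}{k!}=(1-o(1))\,\e^{-\mu/b}\cdot\e^{-\mu'}\frac{(\mu')^k}{k!}.
\]
The last factor is the probability that a Poisson variable with mean $\mu'$ takes its most likely value, which is at least of order $1/\sqrt{\log n}$. As $\e^{-\mu/b}=\nu^{-1+9\eps/10}$, it follows that
\begin{equation}\label{eq:many}
(1-1/b)^k\,\bbE|S|\ge\nu^{9\eps/10-o(1)}\to\infty.
\end{equation}

The balls of radius $r$ around the points of $S_1$ are disjoint. So the degrees of these points are distinct coordinates of a multinomial vector, and are negatively associated~\cite{JP83}. Hence $\mathrm{Var}|S|\le\bbE|S|$, and whp $|S|\ge\bbE|S|/2$ by Chebyshev's inequality. The set $S$ spans no edges, so by~\eqref{eq:many} Lemma~\ref{lem:box}(b) applies to it.
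\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp} for Breaker]
Set $\nu=n$ and $\mu=(1-9\eps/10)b\log n$. Fix a set $S_0$ of $\lfloor n/(\log n)^2\rfloor$ vertices and expose the edges inside it. By Markov's inequality, whp the set $S_1$ of vertices with no neighbour in $S_0$ contains at least half of $S_0$. The degrees of the vertices in $S_1$ are then independent, and each is dominated by $\Bin(n,\mu/n)$. Define $k$ and $S$ as in Case~2 above. The same computation gives~\eqref{eq:many}, and we conclude by Chebyshev's inequality and Lemma~\ref{lem:box}(b).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our results locate the thresholds to first order only. In particular, if $D/\Lambda$ or $np/\log n$ tends to an integer $c\ge2$, they show that whp $b^*\in\{c-1,c\}$ but do not decide between these values. It would be interesting to find the second-order term for fixed $b\ge2$, and to see whether it differs between connectivity and Hamiltonicity.

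One may also ask for a hitting time result in the spirit of~\cite{BDFMS14,BFHK12}. For $b\ge2$, the minimum degree is of order $\log n$ at the threshold, and Breaker's attack uses polynomially many vertices. A natural question is whether Maker wins the connectivity game exactly when she can first touch every vertex, and the Hamiltonicity game exactly when she can first secure two edges at every vertex.

Finally, Proposition~\ref{prop:main} uses only the degrees of the board and the family $\cF$. It may therefore be useful for other boards which contain many dense spots, such as random intersection graphs.

\end{document}
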